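\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title[Multipliers and automorphisms of simple fusion systems]{Simple fusion systems with large Schur multipliers and outer automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, for every odd prime $p$, that neither the Schur multiplier nor the outer automorphism group of a simple saturated fusion system has bounded $p$-rank. For finite simple groups both ranks are at most $2$. As a consequence, the number of quasisimple fusion systems on groups of order at most $p^N$ is at least $p^{N^2/81-O(N)}$.
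\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. In this paper we ask whether the Schur multiplier and the outer automorphism group of a simple fusion system on a $p$-group are as small as those of a finite simple group, and we show that they are not. We follow \cite{AKO} for the language of fusion systems.

By the Classification of Finite Simple Groups, the Schur multiplier of a non-abelian finite simple group is generated by two elements. Its outer automorphism group is solvable and has metacyclic Sylow $p$-subgroups (see \cite[Sections 2.5, 5.3 and 6.1]{GLS3}). So the groups which can be placed below or above a simple group are very restricted. For a simple fusion system $\FF$, the corresponding roles are played by the Schur multiplier $M(\FF)$, studied in \cite{Linckelmann} and \cite[Section 6]{BCGLO}, and by $\Out(\FF)$. The relevance of the structure of $\Out(\FF)$ to reduction arguments is shown in \cite{OliverReductions}. We are not aware of an earlier result which decides whether the rank of either group is bounded.

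The systems we use are not new. They are defined on the polynomial $p$-groups of Clelland and Parker \cite{CP}, and they occur in the classification by Grazian, Parker, Semeraro and van Beek \cite{GPSvB} of the saturated fusion systems $\FF$ on these groups with $O_p(\FF)=1$. That work extends an unpublished manuscript of Henke and Shpectorov on the Sylow $p$-subgroups of $PSp_4(q)$. The analogues over the prime field appear in \cite{OliverIndexp}, and their essential subgroups are the pearls of \cite{Grazian}. What we add is the calculation of $M(\FF)$ and $\Out(\FF)$.

Our main result is as follows.

\begin{thm}\label{main}
Let $p$ be odd, $f\geq 3$, $q=p^f$ and $2\leq n\leq p-1$. There is a simple saturated fusion system $\FF=\FF_n(q)$ on a group of order $q^{n+2}$ such that:
\begin{enumerate}
\item $M(\FF)$ is elementary abelian of order $q$;
\item if $n\leq p-2$, then $\Out(\FF)\cong \Gamma L_1(q)$;
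\item if $n=p-1$, then $\Out(\FF)\cong Y\rtimes\Gamma L_1(q)$ with $Y$ elementary abelian of order $q$.
\end{enumerate}
In particular, for every odd prime $p$ and every $f\geq3$, there is a simple saturated fusion system whose Schur multiplier and outer automorphism group both have $p$-rank at least $f$.
\end{thm}

Recall from \cite{Aschbacher} that a saturated fusion system $\EE$ is \emph{quasisimple} if $O^p(\EE)=\EE$ and $\EE/Z(\EE)$ is simple. The multiplier in Theorem \ref{main} has far more subgroups than $\Out(\FF)$ has elements, which gives the following.

\begin{cor}\label{count}
Let $p$ be odd and $f\geq3$. There are at least $p^{\lfloor f^2/4\rfloor-3f}$ pairwise non-isomorphic quasisimple fusion systems with central quotient $\FF_2(p^f)$, each on a group of order $p^{4f+\lfloor f/2\rfloor}$. Hence there are at least $p^{N^2/81-O(N)}$ isomorphism classes of quasisimple fusion systems on groups of order at most $p^N$.
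\end{cor}

The system $\FF$ has one class of essential subgroups, and these are natural modules for $SL_2(q)$. The only $p'$-automorphisms which $\FF$ induces on the underlying $p$-group come from a torus $D$ of this $SL_2(q)$. We reduce both calculations to finding the trivial weights of $D$ on certain modules. Trivial weights occur in Galois orbits of length $f$, and this is the source of the large ranks. When $n=p-1$, the top and bottom layers of the polynomial module are Frobenius twists of each other, which produces the subgroup $Y$.

We stress two limits of the result. The groups $\Out(\FF)$ above are solvable, so we do not decide the analogue of the Schreier Conjecture for fusion systems. Also, the construction gives nothing when $p=2$. The Classification is used only for the comparison with simple groups, and not in any proof.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:S} we describe the $p$-group and the action of $D$ on it, and in Section \ref{sec:F} we define $\FF$ and check that it is simple. The multiplier is determined in Section \ref{sec:M}. In Section \ref{sec:Out} we determine $\Out(\FF)$ and deduce Theorem \ref{main} and Corollary \ref{count}.

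Maps act on the right throughout.

\section{Preliminaries}\label{sec:prelim}

Let $\FF$ be a saturated fusion system on a finite $p$-group $S$. We write $\Aut(\FF)$ for the group of automorphisms of $S$ which preserve $\FF$, and $\Out(\FF)=\Aut(\FF)/\Aut_\FF(S)$. The system $\FF$ is \emph{simple} if $S\neq1$ and it has no proper non-trivial normal subsystem. We need only the following properties of a normal subsystem $\EE$ on $T\leq S$ (see \cite[Section I.6]{AKO}): $\EE$ is saturated, $T$ is strongly closed in $\FF$, and $\Aut_\EE(Q)\trianglelefteq\Aut_\FF(Q)$ for all $Q\leq T$.

Homology has integer coefficients unless others are shown.

\begin{defn}\label{defM}
The \emph{Schur multiplier} $M(\FF)$ is the quotient of $H_2(S)$ by the subgroup generated by all $x\varphi_*-x\iota_*$, where $Q\leq S$, $x\in H_2(Q)$, $\varphi\in\Hom_\FF(Q,S)$ and $\iota\colon Q\to S$ is the inclusion.
\end{defn}

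Thus $M(\FF)$ is dual to the group of $\FF$-stable elements of $H^2(S;\mathbb{Q}/\ZZ)$. If $S$ is a Sylow $p$-subgroup of a finite group $G$, then $M(\FF_S(G))$ is the $p$-part of the Schur multiplier of $G$, by the stable elements theorem \cite[Section III.10]{Brown}. The group $\Out(\FF)$ acts on $M(\FF)$.

Saturation will come from a special case of \cite[Proposition 5.1]{BLO}; see also \cite[Theorem C]{Semeraro}.

\begin{prop}\label{saturation}
Let $G$ be a finite group with a normal Sylow $p$-subgroup $S$, and let $E<S$ satisfy $C_S(E)=E$. Suppose that $\Delta\leq\Aut(E)$ contains $\Aut_G(E)$ as a strongly $p$-embedded subgroup. Then $\langle\FF_S(G),\Delta\rangle$ is saturated.
\end{prop}

The next result is proved in \cite[Section 6]{BCGLO} for systems with a centric linking system. Every saturated fusion system has one, by \cite{Chermak}.

\begin{prop}\label{extension}
Let $1\to A\to\widetilde S\to S\to1$ be a central extension of finite $p$-groups whose class in $H^2(S;A)$ is $\FF$-stable. Then there is a saturated fusion system $\widetilde\FF$ on $\widetilde S$ with $A\leq Z(\widetilde\FF)$ and $\widetilde\FF/A=\FF$.
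\end{prop}

We also use the following standard facts. If $D$ is a $p'$-group acting on a finite abelian $p$-group $W$, then $W=W^D\oplus[W,D]$, and $W\mapsto W^D$ is an exact functor. If $W$ is elementary abelian, then $H_2(W)=\Lambda^2W$. Exterior and tensor products are over $GF(p)$.

\section{Structure of $S$}\label{sec:S}

The following notation is fixed for the rest of the paper.

\begin{notation}
Let $p$ be odd, $f\geq3$, $q=p^f$, $K=GF(q)$ and $2\leq n\leq p-1$.
\begin{itemize}
\item $V_i$ is the additive group of polynomials in $K[X]$ of degree at most $i$, with $V_{-1}=0$. We put $V=V_n$ and $L_i=V_i/V_{i-1}$ for $0\leq i\leq n$.
\item $U=\{u_a\mid a\in K\}\cong(K,+)$ acts on $V$ by $g(X)\mapsto g(X+a)$.
\item $S=V\rtimes U$, $E=UV_0$ and $P=UV_{n-1}$.
\item For $\lambda\in K^\times$, $\tau_\lambda$ is the automorphism of $S$ given by $u_a\mapsto u_{\lambda a}$ and $g(X)\mapsto\lambda^{-1}g(\lambda^{-1}X)$.
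\item $D=\{\tau_\lambda\mid\lambda\in K^\times\}$ and $G=S\rtimes D$.
\end{itemize}
\end{notation}

We identify $E$ with $K^2$ by sending $u_ac$ to $(a,c)$ for $a\in K$ and $c\in V_0$. Let $\Delta=SL_2(K)\leq\Aut(E)$.

\begin{lemma}\label{structure}
The following hold:
\begin{enumerate}
\item $Z(S)=V_0$, $Z_2(S)=V_1$ and $C_S(V_1)=V$. In particular, $V$ is characteristic in $S$.
\item $S'=[V,U]=V_{n-1}$, and $C_V(u_a)=V_0$ for all $a\neq0$.
\item $C_S(E)=E$ and $N_S(E)=UV_1\leq P$.
\item $\Aut_G(E)$ is a Borel subgroup of $\Delta$, and $D$ induces the diagonal subgroup of $\Delta$ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\in V$ has degree $i\geq1$ and leading coefficient $b$, and that $a\neq0$. As $i<p$, the polynomial $g(X+a)-g(X)$ has degree $i-1$ and leading coefficient $iab$. Together with $n\geq2$, this gives parts (1)--(3).

Since $D$ normalizes $E$, we have $N_G(E)=UV_1D$. The element $bX\in V_1$ induces $(a,c)\mapsto(a,c-ab)$ on $E$, and $\tau_\lambda$ induces $(a,c)\mapsto(\lambda a,\lambda^{-1}c)$. This proves (4).
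\end{proof}

For $m\in\ZZ$, let $K(m)$ be the $GF(p)D$-module $K$ on which $\tau_\lambda$ acts as multiplication by $\lambda^m$. Then
\[
U\cong K(1),\qquad V=\bigoplus_{i=0}^nKX^i,\qquad KX^i\cong L_i\cong K(-i-1).
\]
Over $K$, the module $K(m)$ splits into the characters $\tau_\lambda\mapsto\lambda^{mp^s}$ with $0\leq s<f$. We call the residues $mp^s$ modulo $q-1$ its \emph{weights}. For any $GF(p)D$-module $W$, the dimension of $W^D$ is the multiplicity of the weight $0$.

\begin{lemma}\label{weights}
Let $1\leq a,b\leq p$. Then the following hold:
\begin{enumerate}
\item $K(a)$ and $K(-a)$ are irreducible and non-trivial.
\item $K(a)\cong K(b)$ if and only if $a=b$ or $\{a,b\}=\{1,p\}$.
\item $(K(a)\otimes K(b))^D=0=(K(-a)\otimes K(-b))^D$.
\item $(K(1)\otimes K(-a))^D$ has dimension $f$ if $a\in\{1,p\}$, and is $0$ otherwise.
\item $(\Lambda^2K(1)\otimes K(-a))^D=0$.
\end{enumerate}
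\end{lemma}

\begin{proof}
The modules $K(p)$ and $K(1)$ have the same weights, so are isomorphic. We may therefore assume that $a,b\leq p-1$. The weights of $K(a)$ are then represented by the $f$ integers between $1$ and $q-2$ which have exactly one non-zero digit in base $p$, that digit being $a$. This gives (1), (2) and (4).

Let $0\leq s,t<f$. If $s\neq t$, then $ap^s+bp^t$ has exactly two non-zero digits, and so lies between $1$ and $q-2$ because $f\geq3$. It is thus congruent neither to $0$ nor to a weight of any $K(c)$ with $1\leq c\leq p-1$. Taking $a=b=1$ gives (5). If $s=t$, then $ap^s+bp^t\not\equiv0$ because $0<a+b<q-1$. Hence (3) holds as well.
\end{proof}

In particular, $D$ has no non-trivial fixed points on any $D$-invariant section of $S$.

\section{The fusion system $\FF$}\label{sec:F}

We set $\FF=\FF_n(q)=\langle\FF_S(G),\Delta\rangle$. The results of this section are implicit in \cite{GPSvB}, and the simplicity argument is of the kind used in \cite{OliverIndexp}. We give the short proofs for completeness.

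\begin{lemma}\label{morphisms}
The fusion system $\FF$ is saturated. The $\FF$-conjugates of $E$ are its $S$-conjugates, and $\Aut_\FF(E)=\Delta$. If $Q\leq S$ and $|Q|>|E|$, then $\Hom_\FF(Q,S)=\Hom_G(Q,S)$. In particular, $\Aut_\FF(S)=\Inn(S)D$.
\end{lemma}

\begin{proof}
A Borel subgroup of $SL_2(q)$ is strongly $p$-embedded, so $\FF$ is saturated by Lemma \ref{structure} and Proposition \ref{saturation}. Each morphism of $\FF$ is a composite of restrictions of $G$-conjugations and of elements of $\Delta$. The other claims follow, since $G=SN_G(E)$ and $\Aut_G(E)\leq\Delta$.
\end{proof}

\begin{prop}\label{simple}
$\FF$ is simple.
\end{prop}

\begin{proof}
Let $\EE$ be a normal subsystem of $\FF$ on $T\neq1$. As $T\trianglelefteq S$, it meets $Z(S)=V_0$ non-trivially. Since $\Delta$ is transitive on $E\setminus\{1\}$ and $T$ is strongly closed, we get $E\leq T$, and then $P=U[V,U]\leq T$. Now $T$ is $D$-invariant and $S/P\cong L_n$ is irreducible, so $T=P$ or $T=S$.

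In either case $N_S(E)\leq T$. Thus $\Aut_\EE(E)$ is a normal subgroup of $\Delta$ containing a Sylow $p$-subgroup, and $\Aut_\EE(E)=\Delta$. Moreover, all $S$-conjugates of $E$ have normalizers of the same order in $T$. Hence $E$ is fully $\EE$-normalized, and so it is $\EE$-receptive.

Let $\lambda$ generate $K^\times$. As $\tau_\lambda|_E\in\Delta$ normalizes $\Aut_T(E)$, it extends to some $\varphi\in\Hom_\EE(N_S(E),T)$. If $Q\leq T$ and $|Q|>|E|$, then $\Aut_\EE(Q)\leq\Aut_G(Q)$ has a normal Sylow $p$-subgroup, so $Q$ is not $\EE$-essential. By the Alperin--Goldschmidt Fusion Theorem \cite[Theorem I.3.5]{AKO}, applied to $\EE$, the map $\varphi$ is therefore the restriction of an element of $\Aut_\EE(T)$. By Lemma \ref{morphisms}, this element is $c_x$ for some $x\in G$. Comparing the actions on $V_0$ shows that $x\in S\tau_\lambda$.

If $T=S$, then $\EE$ contains $\Inn(S)D$ and $\Delta$, and so $\EE=\FF$.

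Suppose that $T=P$, and let $g=X^n\in V$. Since $\Aut_\EE(P)\trianglelefteq\Aut_\FF(P)$, we have $c_{[g,x]}\in\Aut_\EE(P)$. This is a $p$-element, and $\Inn(P)$ is a normal Sylow $p$-subgroup of $\Aut_\EE(P)$. Hence $[g,x]\in PC_S(P)=P$. However, the image of $[g,x]$ in $S/P\cong L_n$ is $(\lambda^{-n-1}-1)X^n$, which is non-zero because $n+1<q-1$. This contradiction completes the proof.
\end{proof}

\section{The Schur multiplier}\label{sec:M}

We first show that the essential subgroups impose no relations beyond those coming from $D$.

\begin{lemma}\label{control}
We have $[H_2(E),\Delta]=[H_2(E),D]$, and $M(\FF)\cong H_2(S)^D$.
\end{lemma}

\begin{proof}
As a $D$-module,
\[
H_2(E)=\Lambda^2U\oplus(U\otimes V_0)\oplus\Lambda^2V_0.
\]
By Lemma \ref{weights}~(3) and (4), $[H_2(E),D]$ has codimension $f$ in $H_2(E)$. The determinant gives a $\Delta$-invariant surjection $\Lambda^2E\to K$. Its kernel has codimension $f$ and contains $[H_2(E),\Delta]\geq[H_2(E),D]$. So all three subspaces coincide.

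The system $\FF$ is generated by $\Inn(S)$, $D$ and $\Delta$, and $\Inn(S)$ acts trivially on $H_2(S)$. Writing a morphism as a composite of restrictions of these generators, we see that the relations in Definition \ref{defM} are generated by $[H_2(S),D]$ and the image of $[H_2(E),\Delta]$. By the first paragraph, this image lies in $[H_2(S),D]$. Thus $M(\FF)=H_2(S)/[H_2(S),D]\cong H_2(S)^D$.
\end{proof}

\begin{lemma}\label{spectral}
$H_2(S)^D\cong H_1(U;V)^D$.
\end{lemma}

\begin{proof}
The Lyndon--Hochschild--Serre spectral sequence of $S=V\rtimes U$ is $D$-equivariant. Its terms of total degree $2$ are
\[
E^2_{2,0}=\Lambda^2U,\qquad E^2_{1,1}=H_1(U;V),\qquad E^2_{0,2}=H_0(U;\Lambda^2V).
\]
By Lemma \ref{weights}~(3), $D$ has no non-zero fixed points on the first or the last. The extension splits, so all differentials leaving the bottom row vanish. Hence $E^\infty_{1,1}=E^2_{1,1}$, and the result follows on taking fixed points.
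\end{proof}

\begin{prop}\label{multiplier}
$M(\FF)$ is elementary abelian of order $q$.
\end{prop}

\begin{proof}
By Lemmas \ref{control} and \ref{spectral}, it is enough to show that the $GF(p)$-space $H_1(U;V)^D$ has dimension $f$.

As $U$ acts trivially on $L_i$, we have $H_j(U;L_i)=H_j(U;GF(p))\otimes L_i$. Here $H_1(U;GF(p))=U$, and $H_2(U;GF(p))\cong\Lambda^2U\oplus U$ as a $D$-module. Lemma \ref{weights} now gives:
\begin{enumerate}
\item[(a)] $H_0(U;L_i)^D=0$ for all $i$;
\item[(b)] $H_1(U;L_i)^D$ has dimension $f$ if $i\in\{0,p-1\}$, and is $0$ otherwise;
\item[(c)] $H_2(U;L_i)^D=0$ if $1\leq i\leq p-2$.
\end{enumerate}
We use these in the long exact sequences in homology, which stay exact on taking $D$-fixed points.

Assume first that $n\leq p-2$. By (b) and (c), $H_j(U;V/V_0)^D=0$ for $j=1,2$. Hence $H_1(U;V)^D\cong H_1(U;V_0)^D$, which has dimension $f$ by (b).

Now assume that $n=p-1$. For $a\neq0$ and $b\in K$ we have
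\[
\sum_{j\in GF(p)}b(X+ja)^{p-1}=-ba^{p-1}.
\]
So the norm map of $\langle u_a\rangle$ sends $V$ onto $V_0=C_V(u_a)$, that is, $H_1(\langle u_a\rangle;V)=0$. The group $H_1(U;V_0)=U\otimes V_0$ is generated by the images of the groups $H_1(\langle u_a\rangle;V_0)$. It follows that the map $H_1(U;V_0)\to H_1(U;V)$ is zero. With (a), this yields
\[
H_1(U;V)^D\cong H_1(U;V/V_0)^D.
\]
By (a) and (b), $H_j(U;V_{p-2}/V_0)^D=0$ for $j=0,1$. Therefore $H_1(U;V/V_0)^D\cong H_1(U;L_{p-1})^D$, which has dimension $f$ by (b).
\end{proof}

We now realize each quotient of $M(\FF)$ as the center of a quasisimple system.

\begin{prop}\label{covers}
For each $B\leq M(\FF)$ there is a quasisimple fusion system $\FF_B$ with $Z(\FF_B)\cong M(\FF)/B$ and $\FF_B/Z(\FF_B)=\FF$. If $\FF_B\cong\FF_C$, then $B$ and $C$ lie in the same $\Out(\FF)$-orbit.
\end{prop}

\begin{proof}
Put $A=M(\FF)/B$, with trivial actions, and let $\pi\colon H_2(S)\to A$ be the projection. Taking $D$-fixed points in the universal coefficient sequence
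\[
0\to\Ext(H_1(S),A)\to H^2(S;A)\to\Hom(H_2(S),A)\to0
\]
shows that $\pi$ is the image of a $D$-invariant class $\omega\in H^2(S;A)$.

We claim that $\omega|_E$ is $\Delta$-invariant. It is fixed by $t=\tau_{-1}|_E$, which is central in $\Delta$ and inverts $\Ext(E,A)$. Hence $H^2(E;A)^{\langle t\rangle}$ is a $\Delta$-submodule which maps injectively to $\Hom(H_2(E),A)$. The image of $\omega|_E$ is $\Delta$-invariant by the definition of $M(\FF)$, and the claim follows. As $\FF$ is generated by $\Inn(S)$, $D$ and $\Delta$, the class $\omega$ is $\FF$-stable.

Let $S_B$ be the central extension of $S$ by $A$ with class $\omega$, and let $\FF_B$ be the system on $S_B$ given by Proposition \ref{extension}. The image of $Z(\FF_B)$ in $S$ is centralized by $D$, so $Z(\FF_B)=A$. Since $\pi$ is onto, $A\leq S_B'$. Since $S=[S,D]$, the focal subgroup of $\FF_B$ maps onto $S$. It also contains $S_B'$, and so equals $S_B$. Thus $O^p(\FF_B)=\FF_B$ by \cite[Corollary I.7.5]{AKO}, and $\FF_B$ is quasisimple by Proposition \ref{simple}.

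Finally, an isomorphism $\FF_B\to\FF_C$ maps center to center, and so induces some $\beta\in\Aut(\FF)$. The map from $H_2(S)$ to the kernel of a central extension of $S$ is natural in the extension. Hence $B\beta_*=C$.
\end{proof}

\section{The outer automorphism group}\label{sec:Out}

We begin by listing some automorphisms of $S$. For $s,t\in K^\times$ and $\sigma\in\Aut(K)$, define $\theta_{s,t,\sigma}\in\Aut(S)$ by
\[
u_a\mapsto u_{sa^\sigma},\qquad g(X)\mapsto t\,g^\sigma(s^{-1}X),
\]
where $g^\sigma$ is obtained by applying $\sigma$ to the coefficients of $g$. These maps form a group $\Theta$. The map $\theta_{s,t,\sigma}\mapsto(z\mapsto stz^\sigma)$ is a homomorphism of $\Theta$ onto $\Gamma L_1(q)$ with kernel $D$.

If $n\leq p-2$, put $Y=1$. If $n=p-1$, then for $\mu\in K$ let $\nu_\mu$ be the identity on $P$ and send
\[
bX^{p-1}\mapsto bX^{p-1}+\mu b^{1/p}\qquad(b\in K).
\]
This is the central automorphism of $S$ defined by a homomorphism $S/P\to Z(S)$. It commutes with $D$, because $\tau_\lambda$ acts as $\lambda^{-p}$ on $KX^{p-1}$ and as $\lambda^{-1}$ on $V_0$. In this case we put $Y=\{\nu_\mu\mid\mu\in K\}\cong(K,+)$.

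\begin{lemma}\label{normalizer}
$N_{\Aut(S)}(D)=Y\rtimes\Theta$, and this group is contained in $\Aut(\FF)$.
\end{lemma}

\begin{proof}
The elements of $Y$ and of $\Theta$ normalize $D$ and $E$, and act semilinearly on $E$. So they normalize $\Delta$, and hence preserve $\FF$.

Conversely, let $\beta\in N_{\Aut(S)}(D)$. By Lemma \ref{structure}~(1), $\beta$ acts on $S/V\cong K$. It normalizes the scalars there, so it acts semilinearly. After multiplying by an element of $\Theta$, we may assume that $\beta$ centralizes $S/V$. As $D$ is faithful on $S/V$, it follows that $\beta$ centralizes $D$.

Write $u\beta=u\,v(u)$ for $u\in U$, so that $v\colon U\to V$ is a $D$-equivariant cocycle. Suppose that $v\neq0$, and choose $i$ minimal such that its image lies in $V_i$. Then $v$ induces a non-zero $D$-homomorphism $K(1)\to K(-i-1)$, contrary to Lemma \ref{weights}~(3). Thus $\beta$ centralizes $U$.

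On $V_0$ the map $\beta$ commutes with the scalars, so it is multiplication by some $t\in K^\times$. Multiplying by $\theta_{1,t,1}^{-1}$, we may assume that $\beta$ centralizes $V_0$ as well.

Now $\varepsilon=\beta|_V-1$ is an endomorphism of $V$ which commutes with $U$ and $D$ and kills $V_0$. Suppose that $1\leq i\leq n$ and that $\varepsilon$ kills $V_{i-1}$. For $g\in KX^i$ we have $[g\varepsilon,U]=[g,U]\varepsilon=0$, so $g\varepsilon\in V_0$. Hence $\varepsilon$ restricts to a $D$-homomorphism $K(-i-1)\to K(-1)$. By Lemma \ref{weights}~(1) and (2), this is zero unless $i=p-1$. When $i=p-1$, there are exactly $q$ such homomorphisms, namely the maps $b\mapsto\mu b^{1/p}$. By induction on $i$, we conclude that $\beta\in Y$.

We have shown that $N_{\Aut(S)}(D)=Y\Theta$. This group normalizes $E$. The kernel of its action on $E$ is $Y$, because $Y$ centralizes $E$ and $\Theta$ acts faithfully on $E$. So $Y$ is normal and $Y\cap\Theta=1$.
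\end{proof}

\begin{prop}\label{out}
$\Out(\FF)\cong Y\rtimes\Gamma L_1(q)$.
\end{prop}

\begin{proof}
The group $\Aut(\FF)$ normalizes $\Aut_\FF(S)=\Inn(S)D$. By the Schur--Zassenhaus Theorem and the Frattini Argument, together with Lemma \ref{normalizer}, we have $\Aut(\FF)=\Inn(S)Y\Theta$. Moreover,
\[
Y\Theta\cap\Aut_\FF(S)=DC_{\Inn(S)}(D)=D,
\]
as $D$ has no non-trivial fixed points on $S/Z(S)$. Therefore $\Out(\FF)\cong Y\Theta/D\cong Y\rtimes\Gamma L_1(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{morphisms} with Propositions \ref{simple}, \ref{multiplier} and \ref{out}. For the last assertion take $n=p-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Take $n=2$, so that $|S|=p^{4f}$. By Proposition \ref{multiplier}, $M(\FF)$ has at least $p^{\lfloor f^2/4\rfloor}$ subgroups of index $p^{\lfloor f/2\rfloor}$. By Proposition \ref{out}, $|\Out(\FF)|\leq q(q-1)f<p^{3f}$. So these subgroups fall into at least $p^{\lfloor f^2/4\rfloor-3f}$ orbits, and Proposition \ref{covers} gives the first assertion. For the second, take $f=\lfloor2N/9\rfloor$.
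\end{proof}

\end{document}
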